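# The Price of Adverse Selection in Collaborative Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group of $J$ agents wants to learn a common model without monetary transfers. Each agent privately knows the quality and the cost of her data. We determine how well any mechanism can do.

For every class of VC dimension at least two, we find the optimal equilibrium loss up to universal constants, provided the market is not too thin. The lower bound holds even if the mechanism inspects every sample. The upper bound inspects nothing and withstands arbitrary data fabrication. With evenly spread qualities, private information changes the optimal loss from $O(J^{-1/3})$ to $\Theta(J^{-1/4})$.

In the model of Capitaine et al. we find the exact asymptotic constant and attain it in strictly dominant strategies. For public costs we give a prior-free, truthful, core-stable mechanism. These results answer the three open questions of their paper.

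## 1. Introduction

Capitaine et al. [1] showed that collaborative learning can unravel like a market for lemons. If the aggregator asks agents for their data quality and applies the full-information allocation, at most the worst agent stays.

They also gave a transfer-free remedy under which full participation is a Nash equilibrium with high probability. It needs equal costs and honest test samples from every agent, and its implementation uses samples from the target distribution. It has no welfare guarantee. They asked about heterogeneous costs, core stability and dominant strategies.

Behind these lies a more basic question: *how much of the benefit of collaboration can any mechanism preserve when data quality is private?*

**Other previous results.** The strongest transfer-free results assume that all agents have equally good data.

- Chen, Zhu and Kandasamy [2] allow fabrication. For normal mean estimation with identical agents, they obtain an exact truthful equilibrium within a factor 2 of optimal.
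- Clinton et al. [3] treat Gaussian means with heterogeneous but public costs.
- Clinton et al. [4] treat general distributions. Their equilibrium is exact for a known prior and approximate for worst-case agents. In their transfer-free application the datasets are already collected.
- Karimireddy, Guo and Jordan [5] and Hakim, Papadimitriou and Yannakakis [6] allow private costs, but assume that all data are genuine.

Private quality has also been studied with payments [7, 8]. To my knowledge, the optimal loss with private quality and no payments was unknown, even in order of magnitude.

**What is new.**

1. Theorem 1 gives matching bounds on true excess risk plus sampling cost, when quality, cost and effort are all hidden.
2. Theorem 2 gives the exact asymptotic optimum in the model of [1], extended to private heterogeneous costs. It is attained with strictly dominant truthful reporting.
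3. Theorem 3 gives a prior-free mechanism for public heterogeneous costs. Its outcome is in the core, and no group can gain by lying or leaving. With equal costs it is also asymptotically optimal.

So unravelling can be avoided without money or verification, but the full-information learning rate cannot be recovered.

## 2. Models and results

There are $J\ge2$ agents. Agent $i$ has a private type $t_i=(\theta_i,c_i)$, consisting of a bias level $\theta_i\in[0,1]$ and a cost $c_i>0$ per sample. All coordinates are independent, with distribution functions $F$ and $H$. The cost law $H$ has finite support. Define the *effective cost*
$$c_*=\min_{b\in\operatorname{supp}H}\frac{\mathbb E\min(c,b)}{H(b)},$$
and let $b$ denote a minimizer. If all agents have cost $c$, then $c_*=c$.

Equilibrium means exact Bayes–Nash equilibrium, possibly mixed. We write $L_i(\theta,c)$ for the loss of a type, averaged over the other agents' types. The *average loss* is $\bar L=J^{-1}\sum_i\mathbb E L_i(t_i)$.

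### 2.1 The statistical model

Let $\mathcal G\subseteq\{\pm1\}^{\mathcal X}$ have VC dimension $d\ge2$. Here $\mathcal X$ and the support of $F$ are finite, and no constant depends on their sizes. For a target distribution $P_0$, put
$$R_P(h)=P(h(x)\ne y),\qquad \Delta(h)=R_{P_0}(h)-\min_{g\in\mathcal G}R_{P_0}(g).$$
Agent $j$ samples from a source $P_j$. Using the divergence of [1], call a state $\omega=(P_0,\dots,P_J)$ admissible if
$$\sup_{g\in\mathcal G}|R_{P_j}(g)-R_{P_0}(g)|\le\theta_j\quad\text{for all }j.$$
Nobody knows the state.

A *mechanism* is a protocol with finitely many communication and sampling rounds. In a sampling round, each agent chooses a number of samples and then draws them. Messages need not be truthful, so agents may lie about their types and may alter or fabricate data.

At the end, agent $i$ deploys any classifier $h_i$ she likes, using everything she has seen. If she draws $n_i$ samples in total, her loss is
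$$L_i(t_i)=\mathbb E_{t_{-i}}\Big[\sup_\omega\mathbb E\,\Delta(h_i)+c_i\sup_\omega\mathbb E\,n_i\Big],$$
with suprema over admissible states. Worst-case evaluation follows [2, 3], and the utility in [1] is also a worst-case risk bound. An agent can ignore the mechanism and learn alone, so every equilibrium is individually rational.

Define
$$\ell_*=\min\Big\{1,\ \inf\{\ell>0:\ J\,F(\ell)\,\ell^3\ge c_*d\}\Big\}.$$
Let $\bar b$ be the smaller of $b$ and the lower median of $H$. Put $k_*=JF(\ell_*)H(\bar b)$, the expected number of agents who are both accurate and cheap.

**Theorem 1.**

**(a)** *Every equilibrium of every mechanism satisfies*
$$\bar L\ge\min\Big\{\frac{\ell_*}{10},\ \frac1{28}\sqrt{d/n_0}\Big\},$$
*even if the mechanism observes every draw and holds $n_0\ge0$ samples from $P_0$. For $n_0=0$ the second term is infinite.*

**(b)** *There are universal constants $C,\delta_0>0$ with the following property. If the median cost is at most $\delta_0$, there is a mechanism that observes no draws, holds no target samples, and has an equilibrium in which:*

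- *every agent truthfully reports her type and her whole sample;*
- *every type has loss at most $C\big(\ell_*+\exp(-k_*/32)\big)$.*

The optimum is therefore $\Theta(\ell_*)$ whenever $k_*\ge32\ln(1/\ell_*)$. In that range, verification gains at most a constant factor, unless the trusted sample is large enough to learn from by itself. Some bound on costs is needed in (b), since nobody samples if $c_i>2$.

The formula has a simple reading. Accuracy $\ell$ needs $d/\ell^2$ samples of bias at most $\ell$, and $JF(\ell)$ agents can supply them. None of them will spend much more than $\ell$, because she can pose as a worse agent.

For example, fix $d$ and a small common cost $c$, and let $\theta$ be uniform on $\{1/J,\dots,1\}$. As $J\to\infty$ the optimal loss is
$$\Theta\big((cd/J)^{1/4}\big).$$
With public types and enforceable draws, one sample from each agent with $\theta\le J^{-1/3}$ gives average loss $O(J^{-1/3})$.

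### 2.2 The model of Capitaine et al.

In [1], sample sizes are real numbers, participants draw what they are asked to draw, and models are valued by a risk bound. We divide their loss by $2a$, where $a$ is their weight on risk, and drop an additive constant.

A model trained on $m_j$ samples from each agent $j$, with $N=\sum_jm_j>0$, then has error
$$e(N)+\frac1N\sum_jm_j\theta_j,\qquad e(N)=\alpha(1+N)^{-\gamma},$$
where $\alpha,\gamma>0$. Agent $i$ minimizes $\mathbb E[\mathrm{err}_i+c_in_i]$. Heterogeneous $c_i$ correspond to heterogeneous ratios $a/c$ in [1]. As there, we assume $c_i<\alpha\gamma$.

Alone, agent $i$ draws $n^\circ(c_i)$ samples and has loss $\theta_i+v(c_i)$, where
$$n^\circ(c)=(\alpha\gamma/c)^{1/(1+\gamma)}-1,\qquad v(c)=\min_{N\ge0}\{e(N)+cN\}.$$

A mechanism may randomize, discard samples, give different agents different models, and increase an agent's error ("accuracy shaping" [1, 5]). It may also give an agent no model. This has a fixed error $e_0>1+v(c_{\max})$, where $c_{\max}$ is the largest possible cost.

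The function $v$ is an increasing concave bijection from $(0,\alpha\gamma)$ to $(0,\alpha)$. Let $\psi$ be its inverse, extended by zero on $(-\infty,0]$. Then $\psi$ is convex. Since
$$v(c)=(1+1/\gamma)(\alpha\gamma)^{1/(1+\gamma)}c^{\gamma/(1+\gamma)}-c,$$
we have $\psi(z)\asymp z^{1+1/\gamma}$ as $z\downarrow0$. Define $\ell_\sharp$ by
$$J\,\mathbb E\,\psi(\ell_\sharp-\theta)=c_*. \tag{1}$$

**Theorem 2.** *Fix $\alpha,\gamma,e_0,H$. Take any sequence of pairs $(J,F)$ along which $\ell_\sharp\to0$, for instance a fixed $F$ with $0$ in its support and $J\to\infty$.*

**(a)** *Every equilibrium of every mechanism has $\bar L\ge(1-o(1))\ell_\sharp$. This remains true if the mechanism can test quality, provided an agent can degrade her source to any worse type.*

**(b)** *There is a direct mechanism with $\bar L\le(1+o(1))\ell_\sharp$ in which truthful reporting of $(\theta_i,c_i)$ is strictly dominant. That is, it strictly beats every other report, whatever the others' types and reports. For small $\ell_\sharp$, every type's equilibrium loss is below her outside option.*

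For uniform $F$, (1) gives $\ell_\sharp\asymp J^{-\gamma/(1+2\gamma)}$. When $\gamma=1/2$,
$$\ell_\sharp\sim(27\alpha^2c_*/J)^{1/4}.$$
With public types, a small fixed number of samples from each agent with $\theta\le J^{-\gamma/(1+\gamma)}$ gives average loss $O(J^{-\gamma/(1+\gamma)})$. So the full-information optimum cannot be implemented even within a constant factor.

**Theorem 3.** *Let $c_1,\dots,c_J$ be public and arbitrary in $(0,\alpha\gamma)$. There is a mechanism that uses no prior and no verification and has the following properties for every $\boldsymbol\theta\in[0,1]^J$.*

**(a)** *If all agents join and report truthfully, each has expected loss $\ell(\boldsymbol\theta)$, the solution of*
$$\sum_j\frac{\psi(\ell-\theta_j)}{c_j}=1. \tag{2}$$

**(b)** *This outcome is in the core. No coalition can make all its members strictly better off using its own samples, even with full information and lotteries.*

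**(c)** *It is a strong Nash equilibrium. No group can make all its members strictly better off by misreporting or leaving.*

*With a common cost, in the setting of Theorem 2, $\mathbb E\,\ell(\boldsymbol\theta)\le(1+o(1))\ell_\sharp$.*

## 3. Tools

We use Chebyshev's association inequality: if $f$ is nonincreasing and $g$ is nondecreasing, then $\mathbb E[f(\theta)g(\theta)]\le\mathbb Ef\cdot\mathbb Eg$.

We also use the standard VC bound [13, §8.3]. Consider $n$ independent samples from sources of bias at most $\ell$, and a subclass of $\mathcal G$ of VC dimension $u$. The empirical risk satisfies
$$\mathbb E\sup_g|\hat R(g)-R_{P_0}(g)|\le C\sqrt{u/n}+\ell, \tag{3}$$
with the supremum over the subclass. The usual proof by symmetrization and chaining does not need identical sources. An empirical risk minimizer (ERM) over the subclass has expected excess risk within it at most twice this bound.

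The first lemma is a money-burning calculation in the spirit of [9].

**Lemma 4.** *Let $c^1<\dots<c^M$ be the support of $H$. Suppose $n\ge0$ and*
$$L(c):=r(c)+c\,n(c)\le r(c')+c\,n(c')\quad\text{for all }c,c'.$$
*Then $\mathbb EL(c)\ge r(c^1)+c_*\mathbb E\,n(c)$.*

*Proof.* Adding the constraints for $(c,c')$ and $(c',c)$ shows that $n$ is nonincreasing. Hence $n(c^j)=\sum_{l\ge j}a_l$ for some $a_l\ge0$. The constraint for $(c^{j-1},c^j)$ reads
$$L(c^j)\ge L(c^{j-1})+(c^j-c^{j-1})\,n(c^j).$$
Summing gives $L(c)\ge r(c^1)+\sum_la_l\min(c,c^l)$. Now use $\mathbb E\min(c,c^l)\ge c_*H(c^l)$ and $\sum_la_lH(c^l)=\mathbb E\,n(c)$. ∎

Next, fix $u\le d$ shattered points and $\varepsilon\in(0,1/2]$. For $\sigma\in\{\pm1\}^u$, let $Q_\sigma$ choose one of these points $x$ uniformly and label it $\sigma_x$ with probability $(1+\varepsilon)/2$. Let $Q_0$ use fair labels instead.

The total variation distance between $Q_\sigma$ and $Q_0$ is $\varepsilon/2$. When $P_0=Q_\sigma$, every classifier satisfies
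$$\Delta(h)=\frac\varepsilon u\,\#\{x:h(x)\ne\sigma_x\}\in[0,\varepsilon].$$

**Lemma 5** (Assouad's method [14]). *Let $\sigma$ be uniform. Suppose a procedure adaptively draws at most $\nu$ samples from $Q_\sigma$ in expectation and has no other information about $\sigma$. Let $\pi_x$ be the smaller of the two posterior probabilities of $\sigma_x$. If $\nu\varepsilon^2\le u/24$, then $\mathbb E\pi_x\ge3/8$.*

*Proof.* Flipping $\sigma_x$ changes the law of one sample by KL divergence
$$\frac\varepsilon u\ln\frac{1+\varepsilon}{1-\varepsilon}\le\frac{3\varepsilon^2}u.$$
By the chain rule, the divergence between transcripts, averaged over $\sigma$, is at most $3\nu\varepsilon^2/u\le1/8$. By Pinsker's and Jensen's inequalities, the transcript laws given $\sigma_x=\pm1$ have total variation distance $\mathrm{TV}\le1/4$. Finally, $\mathbb E\pi_x=(1-\mathrm{TV})/2$. ∎

## 4. Proof of Theorem 1(a)

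Fix an equilibrium. Write $L_i(\theta,c)=r_i(\theta,c)+c\,n_i(\theta,c)$ for the two terms of the loss, and put $\bar L_i(\theta)=\mathbb E_cL_i(\theta,c)$. We have $r_i\ge0$, because the state in which all distributions equal $Q_\sigma$ is always admissible.

If $\theta\le\theta'$, type $(\theta,c)$ can play the strategy of $(\theta',c)$. Her suprema then range over fewer states. Hence $\bar L_i$ is nondecreasing.

She can also play the strategy of $(\theta,c')$. Lemma 4 therefore gives $\mathbb E_c\,n_i(\theta,c)\le\bar L_i(\theta)/c_*$. By the association inequality, for every $\varepsilon$,
$$\sum_i\mathbb E\big[\mathbf 1\{\theta_i\le\varepsilon\}\,n_i(t_i)\big]\le JF(\varepsilon)\bar L/c_*. \tag{4}$$

Take any $L>\bar L$. If $L>1/8$, then $L\ge\ell_*/10$. Otherwise put $\varepsilon=4L$ and $u=d$. Draw $\sigma$ uniformly and set
$$P_0=Q_\sigma,\qquad P_j=\begin{cases}Q_\sigma&\text{if }\theta_j\le\varepsilon,\\ Q_0&\text{otherwise.}\end{cases}$$
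This state is admissible. By (4), the whole system draws at most $\nu=JF(4L)L/c_*+n_0$ samples from $Q_\sigma$ in expectation.

If $\nu\varepsilon^2\le d/24$, Lemma 5 gives every agent expected excess risk at least $3\varepsilon/8>\bar L$, which is impossible. Therefore
$$JF(4L)L^3/c_*+n_0L^2>d/384.$$
One of the two terms exceeds $d/768$. If the first does, then $\ell_*\le10L$. If the second does, then $L\ge\sqrt{d/n_0}/28$. Let $L\downarrow\bar L$. ∎

## 5. Proof of Theorem 1(b)

The mechanism sets agents an exam and grades it with the other agents' data. An agent who does badly may receive a weaker model. Cross-checking of this kind goes back to [2].

The penalty must make cheap, accurate agents collect data, while costing every other type only $O(\ell_*)$. We do not compute best responses. We show that every best response collects enough data, and then take a fixed point.

Below, $C$ denotes universal constants that do not depend on the constants $A$ and $K$ chosen later.

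### Parameters

Put $\ell=\max\{\ell_*,\exp(-k_*/32)\}$. If $\ell>\delta_0$, a mechanism that ignores all reports suffices, since equilibrium losses are at most 1. So assume $\ell\le\delta_0$.

Call a type *good* if $\theta\le\ell$ and $c\le\bar b$. Put
$$k=JF(\ell)H(\bar b),\qquad N=\frac d{4\ell^2}.$$
Then $k\ge32\ln(1/\ell)$. By the definition of $\bar b$, we have $\mathbb E\min(c,b)\ge\bar b/2$ and $H(\bar b)\ge H(b)/2$. Thus $\bar b/H(\bar b)\le4c_*$. Together with $JF(\ell)\ell^3\ge c_*d$, this gives $N/k\le\ell/\bar b$.

Define
$$m=\max\{2,\lceil N/k\rceil\},\quad p=\min\{1,\ell/\bar b\},\quad u=\min\{d,m\},\quad\rho=\sqrt{u/m},\quad\delta=\frac\ell{p\rho}.$$
For small $\delta_0$,
$$kpm\ge N,\qquad kp\ge32\ln(1/\ell),\qquad\bar bpm\le2\ell,\qquad\delta\le\max\{\ell,\bar b,k^{-1/2}\}. \tag{5}$$
These are checked as follows.

- Either $p=1$ or $kp\ge N$. This gives the first two inequalities.
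- The third is clear if $m=2$. If $m>2$, then $p=1$ and $m\le2N/k\le2\ell/\bar b$.
- If $\rho=1$, then $\delta=\max\{\ell,\bar b\}$. Otherwise $m>d\ge2$, so $p=1$ and $\rho^2=d/m\ge2k\ell^2$.

Thus $\delta\to0$ uniformly as $\delta_0\to0$. Put $q=A\delta$, where $A\ge1$. We will take $\delta_0$ small enough that $q\le1$. Note that $pq\rho=A\ell$ and $\ell/\rho\le\delta$.

Fix a subclass $\mathcal G'\subseteq\mathcal G$ of size $2^u$ that shatters $u$ points.

### The mechanism

1. Each agent is privately *called* with probability $p$, independently.
2. There is one sampling round.
3. Each called agent submits an *answer* $a_i\in\mathcal G'$, with silence counting as a fixed answer. She may also *donate* a list of $m$ labelled points.
4. For agent $i$, consider only the other agents' donations. If there are fewer than $kp/8$, send her nothing. Otherwise let $B$ be the donation of the lowest-indexed donor, and let $D$ pool the rest.
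5. If $i$ was not called, send her $\mathrm{ERM}_{\mathcal G}(D)$. If she was called, compute
$$\mathrm{gap}=\hat R_D(a_i)-\min_{g\in\mathcal G'}\hat R_D(g),\qquad\varphi=q\min\{1,\mathrm{gap}/\rho\}.$$
Send her $\mathrm{ERM}_{\mathcal G}(B)$ with probability $\varphi$, and $\mathrm{ERM}_{\mathcal G}(D)$ otherwise.

Call a strategy *compliant* if it satisfies two conditions.

- **(i)** The agent donates exactly when she is good, is called, and has drawn at least $m$ samples. She then donates her first $m$ samples.
- **(ii)** When good and called, she draws at least $m$ samples with probability at least $1/2$.

Fix $i$ and suppose all other agents are compliant. The set of donors does not depend on the state or on sample values.

Averaged over types, the others donate independently, and the expected number of their donations is at least $kp/4$. By Chernoff's bound and (5), agent $i$ receives nothing with probability at most $\exp(-kp/32)\le\ell$.

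Now condition on the types and on a large enough donor set. Then $B$, $D$ and agent $i$'s sample are independent in each state, and $|D|\ge(kp/8-1)m\ge N/16$. Put $\xi=\sup_{g\in\mathcal G}|\hat R_D(g)-R_{P_0}(g)|$. By (3), in every admissible state,
$$\mathbb E\xi\le C\ell,\qquad\mathbb E\Delta(\mathrm{ERM}_{\mathcal G}(D))\le C\ell,\qquad\mathbb E\Delta(\mathrm{ERM}_{\mathcal G}(B))\le C\rho. \tag{6}$$
The last bound uses $\Delta\le1$ and $\ell\le\rho=\min\{1,\sqrt{d/m}\}$.

### Step 1: every type can secure a small loss

An agent who draws nothing and deploys what she receives has loss at most
$$C\ell+Cpq\rho=C(1+A)\ell. \tag{7}$$

### Step 2: a good type can mostly avoid the penalty

Let her draw $Km$ samples when called and none otherwise. She answers with her ERM over $\mathcal G'$ and deploys what she receives. Since
$$\mathrm{gap}\le R_{P_0}(a_i)-\min_{\mathcal G'}R_{P_0}+2\xi,$$
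(3) gives $\mathbb E\,\mathrm{gap}\le C(\rho/\sqrt K+\ell)$. The gap is independent of $B$. By (5), (6) and $A\delta\le1$, her loss is at most
$$C\ell+pq\,\frac{\mathbb E\,\mathrm{gap}}\rho\,C\rho+\bar bpKm\le\Big(C+\frac{CA}{\sqrt K}+2K\Big)\ell. \tag{8}$$

### Step 3: no strategy with few samples avoids the penalty

Consider any strategy that, when called, draws fewer than $m$ samples with probability more than $1/2$. Let all distributions equal $Q_\sigma$ on the $u$ points shattered by $\mathcal G'$, with $\sigma$ uniform and $\varepsilon=\rho/7$. This state is admissible for all types, and $\Delta\ge0$ in it.

Consider the event that she is called, draws fewer than $m$ samples, and receives a model. It has probability at least $p/4$ and is independent of $\sigma$. Condition on it, on her private randomness, and on the types and donor set.

Let $h$ be the classifier she would deploy on receiving $\mathrm{ERM}_{\mathcal G}(B)$. Both $a_i$ and $h$ are functions of her sample and $B$. These comprise at most $2m$ draws, and $2m\varepsilon^2\le u/24$, so Lemma 5 applies to them.

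Given these draws, the coordinates of $\sigma$ are independent. Also $(\frac12-\pi_x)(\frac12-\pi_{x'})\ge0$. Hence, for $x\ne x'$,
$$\Pr\big(a_i(x)\ne\sigma_x,\ h(x')\ne\sigma_{x'}\big)\ge\mathbb E[\pi_x\pi_{x'}]\ge\frac{\mathbb E\pi_x+\mathbb E\pi_{x'}}2-\frac14\ge\frac18.$$
Summing over pairs and using $u\ge2$ gives
$$\mathbb E[\Delta(a_i)\Delta(h)]\ge\varepsilon^2/16.$$
This bound covers anything she can infer from being penalized.

The class $\mathcal G'$ contains a classifier that agrees with $\sigma$, so $\mathrm{gap}\ge\Delta(a_i)-2\xi$. Since $\Delta(a_i)\le\rho$, we get $\varphi\ge q(\Delta(a_i)-2\xi)/\rho$. Her conditional expected excess risk is therefore at least
$$\mathbb E[\varphi\,\Delta(h)]\ge\frac q\rho\Big(\frac{\varepsilon^2}{16}-C\varepsilon\ell\Big).$$
A supremum over states is at least an average over them. Multiplying by $p/4$, her loss is at least
$$(\kappa A-C)\ell,\qquad\kappa=1/3136. \tag{9}$$

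### Step 4: an exact equilibrium

First choose $K$ so that $C/\sqrt K\le\kappa/2$. Then choose $A$ so that (9) exceeds (8). Finally choose $\delta_0$ so that $q\le1$. Against compliant opponents, every best response of a good type now satisfies (ii).

An agent's donation has no effect on her own loss, so she can satisfy (i) for free. Drawing more than $2/c_i$ samples is worse than drawing none, because $|\Delta|\le1$. Each type therefore has a best response, among all strategies, that is a mixture of a fixed finite set of pure plans satisfying (i).

The compliant profiles of such mixtures form a nonempty compact convex set. Each loss is continuous in the profile. It is also convex in the type's own mixture, being an average of suprema of linear functions.

The best-response correspondence thus maps this set into itself, with a closed graph and nonempty convex values. Kakutani's theorem gives an equilibrium. By (7), every type has loss $O(\ell)$ in it.

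Finally, apply the revelation principle after the sampling round. Each agent reports her type and her whole sample. The mechanism plays the rest of her equilibrium strategy for her, conditioned on the reported sample size, and returns her final classifier. For sizes outside the strategy's support it uses a fixed plan.

Any deviation in this mechanism can be reproduced in the original one. So truthful reporting is an equilibrium with the same losses. ∎

## 6. Proofs of Theorems 2 and 3

Both theorems rest on one inequality, in which $\psi(\ell-\theta_j)$ acts as the price of agent $j$'s samples.

**Lemma 6.** *Suppose $\ell\le e_0$ and $\ell-\theta_j<\alpha$ for all $j$. If agent $i$'s model uses only samples from a set $S$ of agents, then*
$$\mathrm{err}_i+\sum_{j\in S}\psi(\ell-\theta_j)\,n_j\ge\ell.$$

*Proof.* If she has no model, the claim is immediate. Otherwise, by the definitions of $v$ and $\psi$,
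$$\theta+e(N)+\psi(\ell-\theta)N\ge\ell\quad\text{for all }N. \tag{10}$$
Average (10) over $j$ with weights $m_j/N$, and use $m_j\le n_j$. Accuracy shaping only increases the error. ∎

For $\theta<\ell$, equality holds in (10) at
$$N(\theta):=n^\circ(\psi(\ell-\theta)).$$

### Proof of Theorem 2(a)

Put $\ell=\ell_\sharp$. Write $r_i$ and $n_i$ for a type's expected error and sample size, and $\bar L_i(\theta)=\mathbb E_cL_i(\theta,c)$.

An agent can imitate a type with larger $\theta$, degrading her source if it is tested. This gives her the same sampling cost as that type and no larger error. So $\bar L_i$ is nondecreasing.

The weight $w(\theta)=\psi(\ell-\theta)/c_*$ is nonincreasing and has mean $1/J$ by (1). Put
$$V_i=\frac{w(\theta_i)\,\mathbf 1\{c_i=c^1\}}{H(c^1)},\qquad V=\sum_iV_i.$$
The association inequality, Lemma 4 and Lemma 6 give, in turn,
$$\begin{aligned}
\bar L&\ge\sum_i\mathbb E\big[w(\theta_i)\bar L_i(\theta_i)\big]\\
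&\ge\sum_i\mathbb E\big[w(\theta_i)\big(r_i(\theta_i,c^1)+c_*n_i(t_i)\big)\big]\\
&=\mathbb E\Big[\sum_iV_i\,\mathrm{err}_i+\sum_i\psi(\ell-\theta_i)\,n_i\Big]\\
&\ge\ell\;\mathbb E\min\{V,1\}.
\end{aligned}$$
The last step applies Lemma 6 to the agent with the smallest error.

Now $\mathbb EV=1$ and $\operatorname{Var}V\le\psi(\ell)/(c_*H(c^1))\to0$. Hence $\mathbb E\min\{V,1\}\to1$. ∎

### Proof of Theorem 2(b)

Again put $\ell=\ell_\sharp$. Define $\lambda(\theta,c)=s/N(\theta)$ if $\theta<\ell$ and $c\le b$, and $\lambda=0$ otherwise. Choose $s$ so that $J\,\mathbb E\lambda=1$.

Equality in (10) gives $1/N(\theta)\ge\psi(\ell-\theta)/\ell$. By (1),
$$s\le\frac\ell{H(b)c_*}=O(\ell).$$
Also $N(\theta)\ge N(0)\to\infty$, so $\lambda\le\eta:=s/N(0)=o(\ell)$. Put $\tau=(\eta/\ell)^{1/4}\to0$ and $z=1-\tau$.

Given the reports, let $\lambda_j$ be the value of $\lambda$ at agent $j$'s report. Write $\Lambda=\sum_j\lambda_j$ and $\Lambda_{-i}=\Lambda-\lambda_i$. The mechanism works as follows.

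1. Select at most one *supplier*, choosing $j$ with probability $\lambda_j/\max\{\Lambda,z\}$. She draws $N(\theta)$ samples, where $\theta$ is her report, and a model is trained on them.
2. Each agent's expected number of draws so far is at most $s/z$. An agent reporting $c\le b$ draws extra samples, which are discarded, to bring this expectation to exactly $s/z$.
3. An agent reporting $c>b$ draws nothing, and her error is increased by $bs/z$.
4. If the supplier is $j\ne i$, agent $i$ receives the model with probability $\max\{\Lambda,z\}/\max\{\Lambda_{-i}+\eta,z\}\le1$. In all other cases she receives no model.

*Incentives.* Agent $i$ receives the model of $j\ne i$ with total probability
$$\frac{\lambda_j}{\max\{\Lambda_{-i}+\eta,z\}}.$$
As in impartial selection [10], this does not depend on her own report. Her report only decides whether she bears $c_is/z$ or $bs/z$. Truthful reporting is therefore weakly dominant.

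*Loss.* Under truthful reports, $\mathbb E\Lambda=1$ and $\operatorname{Var}\Lambda\le\eta$. By Chebyshev's variance inequality, the probability that $i$ receives no model is at most
$$\Pr(\Lambda_{-i}<z)+\frac\eta z\le\frac\eta{(\tau-\eta)^2}+\frac\eta z=o(\ell).$$
By equality in (10), and by (1), the models she receives contribute expected error at most
$$\frac Jz\,\mathbb E\big[\lambda\cdot(\theta+e(N(\theta)))\big]=\frac{\ell-sH(b)c_*}z=\frac{\ell-s\,\mathbb E\min(c,b)}z.$$
Sampling and shaping add $s\min(c_i,b)/z$. Averaging over $c_i$ gives
$$\bar L\le\ell/z+o(\ell).$$
Every type has loss $O(\ell)$. This is eventually below $v(c^1)$, and hence below every outside option.

*Strictness.* With probability $\ell^2$, replace the mechanism by a Becker–DeGroot–Marschak lottery [11]. Draw $(n,n')$ from a positive density on $\{0<n<n'\}$ with finite means. Give each agent whichever of the following is better for her reported type:

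- draw $n'$ samples and receive a model trained on $n$ of them;
- draw nothing and receive no model.

Type $t=(\theta,c)$ strictly prefers the first option exactly when
$$n'<T_t(n):=\frac{e_0-\theta-e(n)}c.$$
We have $T_t(n)>n$ on an interval around $n^\circ(c)$, because $e_0>\theta+v(c)$. For $t'\ne t$, the functions $T_t$ and $T_{t'}$ agree at no more than one $n$, since they are distinct affine functions of $e(n)$.

So reporting $t'$ selects a strictly worse option with positive probability, and never selects a better one. This does not depend on the other agents. The lottery adds at most $e_0\ell^2$ to each truthful loss. ∎

### Proof of Theorem 3

The mechanism makes all participants bear the same expected cost, which aligns their interests. The core argument is a price argument of the kind familiar from public goods [12].

*The mechanism.* Solve (2) using the reports of the agents who join. The left side is continuous and strictly increasing on $[\min_j\theta_j,\min_j\theta_j+\alpha)$. It starts at zero and eventually exceeds one, since $c_j<\alpha\gamma$. So the solution $\ell$ exists and is unique.

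Put $\psi_j=\psi(\ell-\theta_j)$. For $\theta_j<\ell$, put $N_j=N(\theta_j)$ and $\lambda_j=s/(c_jN_j)$, with $s$ chosen so that $\sum_j\lambda_j=1$.

Select one supplier with these probabilities. She draws $N_j$ samples, and every participant receives the resulting model. Each participant reporting $\theta_j\ge\ell$ draws $s/c_j$ samples, which are discarded.

Every participant has expected sampling cost $s$. Hence *all participants have the same expected loss, whatever the reports*.

**(a)** Under truthful reports, equality in (10) shows that this common loss is
$$\sum_j\lambda_j(\ell-\psi_jN_j)+s=\ell-s\sum_j\frac{\psi_j}{c_j}+s=\ell.$$

**(b)** From $\psi_j\le c_j$ we get $\ell\le\theta_j+v(c_j)<e_0$, so Lemma 6 applies.

Suppose a coalition $S$ gives each of its members expected loss below $\ell$. Let $E$ be the smallest expected error of a member. Then $c_j\mathbb En_j<\ell-E$ for all $j\in S$. By Lemma 6 and (2),
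$$\ell-E\le\sum_{j\in S}\frac{\psi_j}{c_j}\,c_j\mathbb En_j\le\max_{j\in S}c_j\mathbb En_j<\ell-E.$$
This is a contradiction.

**(c)** If all deviators leave, apply (b) to them. If some deviator stays, apply (b) to the set of all agents who stay. They share a common loss, which must therefore be at least $\ell(\boldsymbol\theta)$. So that deviator does not gain.

*Asymptotic optimality.* With a common cost $c$, put
$$W=\frac1c\sum_j\psi(\ell_\sharp-\theta_j).$$
Then $\mathbb EW=1$ and $\operatorname{Var}W\le\psi(\ell_\sharp)/c=o(\ell_\sharp)$.

Fix $z\in(0,1)$. By monotonicity and convexity,
$$\psi(\ell_\sharp/z-\theta)\ge\psi\big((\ell_\sharp-\theta)/z\big)\ge\psi(\ell_\sharp-\theta)/z.$$
So $W\ge z$ implies $\ell(\boldsymbol\theta)\le\ell_\sharp/z$. The event $W<z$ has probability $o(\ell_\sharp)$, and $\ell(\boldsymbol\theta)\le e_0$ always. Thus $\mathbb E\,\ell(\boldsymbol\theta)\le\ell_\sharp/z+o(\ell_\sharp)$. Let $z\uparrow1$. ∎

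## 7. Scope

The mechanism of Theorem 1(b) uses the timing of [2, 3]. An agent chooses her sample size before seeing her data and cannot sample after the model is delivered. Truthfulness is a weak best response. We do not claim that the equilibrium is unique or efficiently computable.

Theorems 1 and 2 assume that quality and cost are independent, with laws known to the designer. In Theorems 2 and 3, agents commit to participate before the lottery is drawn. Core stability is proved for public costs only.

Worst-case evaluation is essential in Theorem 1(b). If agents may hold an arbitrary prior over states, no transfer-free mechanism can guarantee vanishing loss without verification.

**Proposition 7.** *Let all agents have cost $c\le1/4$. Suppose they minimize expected loss under the prior in which $\sigma$ is uniform and all distributions equal $Q_\sigma$, with $\varepsilon=\sqrt c$. If the mechanism observes no draws and holds no target samples, then nobody samples in any equilibrium. Every agent's loss is $\sqrt c/2$, for every $J$.*

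*Proof.* An agent can run her strategy on free simulated draws from $Q_0$. Couple the real and simulated runs so that each draw differs with probability $\varepsilon/2$. The runs diverge with probability at most $(\varepsilon/2)\mathbb En_i$, and divergence changes her excess risk by at most $\varepsilon$.

The deviation therefore gains at least $(c-\varepsilon^2/2)\mathbb En_i=(c/2)\mathbb En_i$. So $\mathbb En_i=0$ in equilibrium. Without data, every classifier has expected excess risk $\varepsilon/2$. ∎
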